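\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lmr}{\operatorname{lmr}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the B\"ohm--Schlei\ss inger theorem\\ on the Loewner equation for multiple slits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let several slits grow in a circular slit disk, let $g_t$ be the normalized conformal mapping of their complement, and let $h_{k;t}$ be the normalized Riemann mapping of the unit disk minus the $k$-th slit. B\"ohm and Schlei\ss inger showed that, at a time when the tips are distinct, $t\mapsto g_t$ is differentiable exactly when all $t\mapsto h_{k;t}$ are, and they computed the weights in the Komatu--Loewner equation. We give a short, self-contained proof, consisting of a normal family argument and one contour integral. Neither Loewner's equation nor its multiply connected version is assumed.
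\end{abstract}

\section{Introduction and results}

\subsection{The main results}

\noindent\textbf{The simply connected case}\medskip

Let $\D$ be the open unit disk, and let $\gamma_1,\dots,\gamma_m\colon[0,T]\to\overline\D\setminus\{0\}$ be simple curves starting on $\partial\D$ such that the \emph{slits} $\gamma_k(0,T]$ are pairwise disjoint subsets of $\D$. The starting points may coincide. We write $h_{k;t}$ for the conformal mapping of $\Delta_k(t):=\D\setminus\gamma_k[0,t]$ onto $\D$ with $h_{k;t}(0)=0$ and $h_{k;t}'(0)>0$, and we put
\[
c_k(t):=\lmr(h_{k;t}):=\log h'_{k;t}(0),\qquad \zeta_k(t):=h_{k;t}(\gamma_k(t))\in\partial\D .
\]
It goes back to Loewner \cite{Loe} that, whenever $\mu_k(t_0):=\dot c_k(t_0)$ exists,
\begin{equation}\label{LE}
\dot h_{k;t_0}(z)=\mu_k(t_0)\,h_{k;t_0}(z)\,\frac{\zeta_k(t_0)+h_{k;t_0}(z)}{\zeta_k(t_0)-h_{k;t_0}(z)},\qquad z\in\Delta_k(t_0).
\end{equation}
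Derivatives at $0$ and $T$ are always one-sided.

\medskip\noindent\textbf{The multiply connected case}\medskip

Removing from $\D$ finitely many (possibly no) disjoint closed proper arcs of circles about $0$ gives a \emph{circular slit disk}. To distinguish these arcs from the growing slits, we call them \emph{holes}. If $D$ is such a domain and $\xi\in\partial\D$, then $\Phi(\xi,\cdot\,;D)$ is the conformal mapping of $D$ onto the right half-plane minus vertical segments with $\xi\mapsto\infty$ and $0\mapsto1$; see \cite[Theorem 2.3]{Cou}. For $D=\D$ it equals
\[
S_\xi(w):=\frac{\xi+w}{\xi-w}.
\]

Suppose that the slits lie in a circular slit disk $\Omega$, and set $\Omega_t:=\Omega\setminus\bigcup_k\gamma_k[0,t]$. There is exactly one conformal mapping $g_t$ of $\Omega_t$ onto a circular slit disk $D_t$ that is \emph{normalized}: $g_t(0)=0$, $g_t'(0)>0$, and the outer boundary of $\Omega_t$ corresponds to $\partial\D$; see \cite[Section 15.6]{Con}. Let
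\[
c(t):=\lmr(g_t),\qquad \xi_k(t):=g_t(\gamma_k(t)),\qquad
\alpha_k(t):=\big|(g_t\circ h_{k;t}^{-1})'(\zeta_k(t))\big| .
\]
The domains $\Omega_t$ and $\Delta_k(t)$ agree near the tip $\gamma_k(t)$, so $g_t\circ h_{k;t}^{-1}$ extends by reflection to a conformal mapping near $\zeta_k(t)$. Hence $\alpha_k(t)$ is defined and positive for every $t\in[0,T]$.

Our aim is a simple proof of the central result of \cite{BS}, which is Theorem 8 there. (We use the numbering of the arXiv version.)

\begin{theorem}[B\"ohm, Schlei\ss inger]\label{main}
Suppose that the tips $\gamma_1(t_0),\dots,\gamma_m(t_0)$ are distinct, and let $z_0\in\Omega_{t_0}\setminus\{0\}$. The following statements are equivalent.
\begin{enumerate}
\item For each $k$, the derivative $\dot h_{k;t_0}(z_0)$ exists.
\item For each $z\in\Omega_{t_0}$, the derivative $\dot g_{t_0}(z)$ exists.
\end{enumerate}
For any single $k$, the derivative $\dot h_{k;t_0}(z_0)$ exists if and only if $\mu_k(t_0)$ does, and then $\mu_k(t_0)\ge0$ and \eqref{LE} holds. If (1) and (2) hold, there are unique numbers $\lambda_k(t_0)$ with
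\begin{equation}\label{KLE}
\dot g_{t_0}(z)=g_{t_0}(z)\sum_{k=1}^m\lambda_k(t_0)\,\Phi\big(\xi_k(t_0),g_{t_0}(z);D_{t_0}\big),\qquad z\in\Omega_{t_0},
\end{equation}
namely $\lambda_k(t_0)=\alpha_k(t_0)^2\mu_k(t_0)\ge0$. The positive functions $\alpha_k$ are continuous at every time at which the tips are distinct.
\end{theorem}

\begin{remark}
Thus $\alpha_k$ is always continuous on $(0,T]$, and it is continuous on $[0,T]$ if the starting points are distinct. The continuity assertion in \cite{BS} has to be read in this way, since it can fail at a common starting point; see Example \ref{ex1}.
\end{remark}

We obtain Theorem \ref{main} from an expansion that needs no differentiability assumption.

\begin{theorem}\label{expansion}
Suppose that the tips are distinct at $t_0$. Put $\eps(t):=c(t)-c(t_0)$ and $\delta_k(t):=c_k(t)-c_k(t_0)$. Let $z\in\Omega_{t_0}$ and $w:=g_{t_0}(z)$. Then, as $t\to t_0$,
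\begin{align}
g_t(z)-g_{t_0}(z)&=w\sum_{k=1}^m\alpha_k(t_0)^2\,\delta_k(t)\,\Phi(\xi_k(t_0),w;D_{t_0})+o(\eps(t)),\label{exp1}\\
\eps(t)&=(1+o(1))\sum_{k=1}^m\alpha_k(t_0)^2\,\delta_k(t).\label{exp2}
\end{align}
\end{theorem}

Equations of type \eqref{KLE} originate with Komatu \cite{Kom}. The radial version is due to Bauer and Friedrich \cite{BF} for one slit and to B\"ohm and Lauf \cite{BL} for several slits; see also \cite{Boe}. The proof of Theorem \ref{main} in \cite{BS} starts from Theorem 2 of \cite{BL}. It relies on a Poisson formula in $D_t$ built from the Green function and the period matrix, on kernel convergence for multiply connected domains, on the continuity of $\Phi$ with respect to the domain, and on auxiliary mappings with two time parameters. In the chordal setting, Brownian motion methods are used in \cite{Dre,CFR,CFS,Mur}. In particular, an analog of $\lambda_k=\alpha_k^2\mu_k$ is derived in \cite[Lemma 2.2 and Theorem 2.6]{CFS} from a capacity comparison theorem and an analysis of hitting times.

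We need none of these tools. We work in the fixed domain $D_{t_0}$ and treat $t<t_0$ and $t>t_0$ together. The functions $\eps(t)^{-1}\log(g_t/g_{t_0})$ have positive real part, so they form a normal family, and every limit is a convex combination of the kernels in \eqref{KLE}. Cauchy's theorem on a small loop around $\zeta_k(t_0)$ then identifies the $k$-th coefficient.

Several ingredients are familiar. Compactness of difference quotients with positive real part is a standard device for Loewner chains; see Pommerenke \cite[Chapter 6]{Pom75}. The transition mappings $g_t\circ h_{k;t}^{-1}$ and the factor $\alpha_k^2$ are known from the work of Lawler, Schramm and Werner \cite{LSW}. Our identity \eqref{recip} is a complex form of Green's reciprocity formula. Lemma \ref{maxp} is the classical argument behind the uniqueness of slit mappings, and the reflection argument in Lemma \ref{cont} is close to \cite[Proposition 8]{BL}.

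\subsection{Organization of the paper}

Section \ref{sec2} contains consequences and two examples; it is not used in the proofs. Theorems \ref{main} and \ref{expansion} are proved in Section \ref{sec3}. The appendix shows that the same argument covers the branch point case of \cite[Theorem 5]{BS}. Theorems 2 and 3 of \cite{BS}, on the geometry of slits at a branch point, are separate results and are not reproved here.

\section{Applications and examples}\label{sec2}

The cases $\Omega=\D$ and $m=1$ of Theorem \ref{main} give Theorems 1 and 4 of \cite{BS}. For $m=2$, the next statement is Theorem 5 of that paper. Let $h_t$ be the normalized mapping of $\D\setminus\bigcup_k\gamma_k[0,t]$ onto $\D$.

\begin{corollary}\label{cor}
Suppose that the tips are distinct at $t_0$, or that $t_0=0$ and all slits start at one point. Then $\dot g_{t_0}$ exists throughout the domain of $g_{t_0}$ if and only if $\dot h_{t_0}$ exists throughout the domain of $h_{t_0}$. In the second case this is also equivalent to the differentiability at $0$ of $\lmr(g_t)$, and to that of $\lmr(h_t)$.
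\end{corollary}

For distinct tips this is immediate, because the existence of the $\mu_k(t_0)$ does not depend on $\Omega$. The second case is treated in the appendix.

The functions $c$ and $c_k$ are continuous and strictly increasing by Lemma \ref{compact}. In the examples we may therefore parametrize a slit by prescribing $c_k$ on a short interval $[0,T]$.

\begin{example}\label{ex1}
Let $\Omega=\D$, and take two line segments starting at $1$ with $c_1(t)=c_2(t)=t$. By \eqref{exp2} we have $\dot c=\alpha_1^2+\alpha_2^2$ on $(0,T]$, and clearly $\alpha_k(0)=1$. If both $\alpha_k$ were continuous at $0$, we would get $\dot c(0)=2$. But $\dot c(0)<2$ by \cite[Theorem 3]{BS}.\hfill$\bigstar$
\end{example}

\begin{example}
The remark after Lemma 13 in \cite{BS} leaves open whether a single point $z\ne0$ suffices in statement (2) when $m>1$. It does not. Let $\Omega=\D$, and take real segments starting at $1$ and $-1$ with
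\[
c_1(t)=t+\tfrac1{20}\,t\sin\log t,\qquad c_2(t)=t-\tfrac9{20}\,t\sin\log t\qquad(t>0).
\]
As $S_1(\frac12)=3$ and $S_{-1}(\frac12)=\frac13$, Theorem \ref{expansion} gives $g_t(\frac12)=\frac12+\frac53t+o(t)$. So $\dot g_0(\frac12)$ exists. However, $\mu_1(0)$ does not exist, and (2) fails.\hfill$\bigstar$
\end{example}

\section{Proof of Theorem \ref{main} and Theorem \ref{expansion}}\label{sec3}

Besides the existence of $g_t$ and $\Phi$ and textbook function theory, we use only the following fact, which is already needed to define $\xi_k$ and $\zeta_k$.
\begin{itemize}
\item[(C)] The mapping $g_t^{-1}$ extends continuously to $D_t\cup\partial\D$, and each tip $\gamma_k(t)$ has exactly one preimage, namely $\xi_k(t)$.
\end{itemize}
For $\Omega=\D$ this is Carath\'eodory's theory: a conformal mapping of $\D$ onto a bounded domain with locally connected boundary extends continuously to $\overline\D$, and a boundary point that is not a cut point of the boundary has exactly one preimage \cite[Theorem 2.1 and Proposition 2.5]{Pom92}. In general, $g_t$ is the Riemann mapping of $\D\setminus\bigcup_k\gamma_k[0,t]$ followed by a mapping that extends conformally across $\partial\D$ by reflection.

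We begin with three elementary lemmas. Let $V\subset\D$ be a domain containing the holes of a given circular slit disk. A holomorphic function on $V$ minus the holes is called \emph{admissible} if its real part tends to a constant at each hole.

\begin{lemma}\label{maxp}
If $f$ is admissible and all cluster values of $\Re f$ at $\partial V$ lie in a closed interval $I$, then all values of $\Re f$ lie in $I$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant, so $f$ and $\Re f$ are open mappings. If the claim fails, $\Re f$ takes a value $a\notin I$ that differs from its finitely many limits at the holes. The set $\{\Re f=a\}$ is then compact, so $\Im f$ attains a maximum on it. This contradicts the openness of $f$.
\end{proof}

For $\xi\in\partial\D$ and $0<r<\pi$ we use the neighborhoods $B_r(\xi):=\{\xi e^x : x\in\C,\ |x|<r\}$. They are simply connected and symmetric with respect to $\partial\D$. A function whose real part tends to $0$ along an open arc of $\partial\D$ is always extended across this arc by reflection.

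\begin{lemma}\label{herg}
Let $f$ be holomorphic with $\Re f\ge0$ in $B_r(\xi)\cap\D$. Put $J:=B_r(\xi)\cap\partial\D$ and $w_0:=\xi e^{-r/2}$.
\begin{itemize}
\item[a)] If $\Re f\to0$ along $J$, then $|f|\le K|f(w_0)|$ in $B_{r/2}(\xi)$, with $K$ independent of $f$.
\item[b)] If $\Re f\to0$ along $J\setminus\{\xi\}$, then $f-\theta S_\xi$ is holomorphic at $\xi$ for some $\theta\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ map $\D$ conformally onto $B_r(\xi)\cap\D$ with $\tau(0)=w_0$. It extends conformally across the open arc $J'$ that corresponds to $J$. By Herglotz's formula,
\[
f(\tau(x))=i\Im f(w_0)+\int_{\partial\D}S_\eta(x)\dd\sigma(\eta),
\]
where the positive measure $\sigma$ has mass $\Re f(w_0)$ and vanishes on every open arc along which $\Re f\circ\tau\to0$. In case a) we have $\sigma(J')=0$, and the bound follows because $\tau^{-1}(B_{r/2}(\xi)\cap\D)$ has positive distance from $\partial\D\setminus J'$. In case b), $\sigma|_{J'}$ is concentrated at $\tau^{-1}(\xi)$, so $f$ has at most a simple pole at $\xi$. Thus $f-\theta S_\xi$ is holomorphic there for some $\theta\in\C$, and $\Re f\ge0$ forces $\theta\ge0$.
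\end{proof}

\begin{lemma}\label{kernel}
For every circular slit disk $D$, the function $\Phi(\xi,\cdot\,;D)-S_\xi$ is holomorphic on $\partial\D$, and its real part vanishes there.
\end{lemma}

\begin{proof}
Write $\Phi:=\Phi(\xi,\cdot\,;D)$. By Lemma \ref{herg} b), the claim holds for $\Phi-\theta S_\xi$ with some $\theta\ge0$. Since $\Phi$ is admissible, $\Re\Phi$ extends continuously to $\D$, so its mean value $A(\rho)$ over $\{|w|=\rho\}$ is continuous on $[0,1)$. By Cauchy's theorem, $A$ is locally constant away from the finitely many radii of the holes. Hence $\theta=\lim_{\rho\to1}A(\rho)=A(0)=1$.
\end{proof}

Now fix $t_0$ and abbreviate $D:=D_{t_0}$, $\xi_k:=\xi_k(t_0)$ and $\Phi_k:=\Phi(\xi_k,\cdot\,;D)$. Let $\widehat D\subset\C$ be the union of $D$, the mirror image of $D\setminus\{0\}$ in $\partial\D$, and $\partial\D\setminus\{\xi_1,\dots,\xi_m\}$. In the next lemma the tips need not be distinct.

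\begin{lemma}\label{compact}
For $t\ne t_0$, the number $\eps(t)=c(t)-c(t_0)$ has the sign of $t-t_0$, and
\begin{equation}\label{psi}
\psi_t(w):=g_t(g_{t_0}^{-1}(w))=w\exp\big(\eps(t)Q_t(w)\big),\qquad Q_t(0)=1,
\end{equation}
where $Q_t$ is holomorphic on any given compact subset of $\widehat D$ once $t$ is close to $t_0$. Every sequence of times $t\ne t_0$ tending to $t_0$ has a subsequence along which
\begin{equation}\label{limit}
Q_t\to\sum_{k=1}^m\theta_k\Phi_k\quad\text{locally uniformly in }\widehat D,
\end{equation}
for some $\theta_k\ge0$ with sum $1$. Moreover, $\eps(t)\to0$ as $t\to t_0$, and so $\psi_t\to\mathrm{id}$ locally uniformly in $\widehat D$.
\end{lemma}

\begin{proof}
1) Near a hole of $\Omega$, both $z$ and $g_t(z)$ stay close to proper circular arcs and thus have single-valued logarithms. Therefore $L_t(z):=\log(g_t(z)/z)$, with $L_t(0)=c(t)$, is single-valued in $\Omega_t$. It is admissible, and $|g_t|\to1$ at the outer boundary of $\Omega_t$. For $s<t$, the cluster values of $\Re(L_t-L_s)$ there are those of $-\log|g_s|$, which are non-negative, and positive at the tips $\gamma_k(t)$. Lemma \ref{maxp} and the strong minimum principle give
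\begin{equation}\label{bounds}
\Re(L_t-L_s)>0,\qquad 0\le\Re L_t\le M:=\max_{k,u}\big(-\log|\gamma_k(u)|\big)\qquad\text{in }\Omega_t .
\end{equation}
Taking $z=0$, we see that $c$ is strictly increasing. For $t$ on either side of $t_0$, the function
\[
Q_t:=\frac{(L_t-L_{t_0})\circ g_{t_0}^{-1}}{\eps(t)}
\]
is admissible, has positive real part in $g_{t_0}(\Omega_t\cap\Omega_{t_0})$, and satisfies \eqref{psi}.

\smallskip
2) Let $E_t$ be the set of all $w\in D\cup\partial\D$ such that $g_{t_0}^{-1}(w)=\gamma_k(s)$ for some $k$ and some $s$ in the closed interval between $t_0$ and $t$. By (C), these sets are compact and decrease to $\{\xi_1,\dots,\xi_m\}$ as $t\to t_0$ from either side. The function $Q_t$ is defined in $D\setminus E_t$. Its real part tends to $0$ along $\partial\D\setminus E_t$, because $g_{t_0}^{-1}$ sends this set into the outer boundaries of both $\Omega_t$ and $\Omega_{t_0}$. By reflection, $Q_t$ is eventually holomorphic on any given compact subset of $\widehat D$.

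As $t\to t_0$, the $Q_t$ stay locally bounded in $D$, since $\Re Q_t>0$ and $Q_t(0)=1$. By Lemma \ref{herg} a) and symmetry, they stay locally bounded in $\widehat D$. Montel's theorem yields a subsequence converging locally uniformly in $\widehat D$ to a function $Q$.

\smallskip
3) Choose $\rho<1$ such that $V:=\{|w|<\rho\}$ contains the holes of $D$. Lemma \ref{maxp}, applied to the differences $Q_t-Q_{t'}$, shows that along the subsequence $\Re Q_t$ converges uniformly in $V\cap D$. So $Q$ is admissible. Also $Q(0)=1$, $\Re Q\ge0$ in $D$, and $\Re Q=0$ on $\partial\D\cap\widehat D$. By Lemmas \ref{herg} b) and \ref{kernel}, there are $\theta_k\ge0$ such that $Q-\sum_k\theta_k\Phi_k$ is holomorphic on all of $\partial\D$, with real part $0$ there. By Lemma \ref{maxp}, this function is an imaginary constant. Its value at $0$ is the real number $1-\sum_k\theta_k$, so it vanishes. This proves \eqref{limit}.

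\smallskip
4) By \eqref{bounds}, $|\eps(t)|\Re Q_t\le M$ in $D\setminus E_t$. Along the subsequence we get $\limsup|\eps(t)|\le M/\Re Q(w)$ for every $w\in D$. Since $\Re Q=\sum_k\theta_k\Re\Phi_k$ is unbounded, $\eps(t)\to0$ along the subsequence. The original sequence was arbitrary, so $\eps(t)\to0$ as $t\to t_0$.
\end{proof}

From now on the tips are distinct at $t_0$. We fix $k$ and write
\[
\zeta:=\zeta_k(t_0),\quad \alpha:=\alpha_k(t_0),\quad B_r:=B_r(\zeta),\quad H_t:=g_t\circ h_{k;t}^{-1},\quad H:=H_{t_0}.
\]
Lemma \ref{compact} applies also to the single slit $\gamma_k$ in $\D$, where the only possible limit is $S_\zeta$. Thus $\delta_k(t)$ has the sign of $t-t_0$ and tends to $0$, and
\begin{equation}\label{phi}
\varphi_t(w):=h_{k;t}(h_{k;t_0}^{-1}(w))=w\exp\big(\delta_k(t)P_t(w)\big),\qquad P_t\to S_\zeta,\quad\varphi_t\to\mathrm{id},
\end{equation}
locally uniformly in $\C\setminus\{\zeta\}$ as $t\to t_0$. The next lemma links \eqref{psi} and \eqref{phi}.

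\begin{lemma}\label{weights}
If \eqref{limit} holds along a sequence, then $\alpha^2\delta_k(t)/\eps(t)\to\theta_k$ along this sequence.
\end{lemma}

\begin{proof}
1) Let $F$ be the union of $\{0\}$, the holes of $\Omega$ and the slits $\gamma_j(0,T]$ with $j\ne k$. Then $F\subset\Delta_k(T)$ and $\gamma_k(t_0)\notin\overline F$. By (C) we can fix a small $r>0$ such that $h_{k;t_0}(F)$ misses $B_{3r}$. Since $H$ is conformal near $\zeta$ with $H(\zeta)=\xi_k$, we may also assume that $H(B_{2r}\setminus\{\zeta\})\subset\widehat D$. As $H$ locally preserves $\partial\D$ and its inner side, $\zeta H'(\zeta)/H(\zeta)=\alpha$.

For $t$ close to $t_0$, \eqref{phi} shows that $h_{k;t}(F)=\varphi_t(h_{k;t_0}(F))$ misses $B_{2r}$ and that $\varphi_t(\partial B_r)\subset B_{2r}$. Hence $H_t$ is holomorphic and zero-free in $B_{2r}\cap\D$, with $|H_t|\to1$ along $\partial\D$. By reflection, a branch of $\log H_t$ is holomorphic in $B_{2r}$. Furthermore,
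\begin{equation}\label{commute}
H_t\circ\varphi_t=\psi_t\circ H\quad\text{on }\partial B_r .
\end{equation}
Indeed, inside $\D$ both sides equal $g_t\circ h_{k;t_0}^{-1}$, and the rest follows by continuity and symmetry.

\smallskip
2) On $\partial B_r$ put $X_t:=(\log H_t)\circ\varphi_t$ and $Y_t:=\log\varphi_t$, using a branch of the logarithm on $B_{2r}$. For all $t$ close to $t_0$, including $t_0$ itself, Cauchy's theorem in $B_{2r}$ gives
\[
\oint_{\partial B_r}X_t\dd Y_t=\oint_{\varphi_t(\partial B_r)}\log H_t(u)\,\frac{\mathrm du}{u}=0 .
\]
Integrating by parts, we obtain the exact identity
\begin{equation}\label{recip}
\oint_{\partial B_r}(X_t-X_{t_0})\dd Y_t=\oint_{\partial B_r}(Y_t-Y_{t_0})\dd X_{t_0}.
\end{equation}
By \eqref{psi}, \eqref{phi} and \eqref{commute}, we have $X_t-X_{t_0}=\eps(t)\,Q_t\circ H$ and $Y_t-Y_{t_0}=\delta_k(t)P_t$ up to additive constants, which do not affect the integrals. So \eqref{recip} reads
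\[
\eps(t)\oint_{\partial B_r}Q_t(H(w))\,\frac{\varphi_t'(w)}{\varphi_t(w)}\dd w
=\delta_k(t)\oint_{\partial B_r}P_t(w)\,\frac{H'(w)}{H(w)}\dd w .
\]
Along the sequence both integrands converge uniformly, and the limits are holomorphic in $B_{2r}\setminus\{\zeta\}$. By Lemma \ref{kernel}, the two integrals, divided by $2\pi i$, tend to
\[
\res_{w=\zeta}\frac{\theta_kS_{\xi_k}(H(w))}{w}=-\frac{2\theta_k}{\alpha}
\qquad\text{and}\qquad
\res_{w=\zeta}S_\zeta(w)\frac{H'(w)}{H(w)}=-2\alpha ,
\]
respectively. Therefore $\delta_k(t)/\eps(t)\to\theta_k/\alpha^2$.
\end{proof}

\begin{lemma}\label{cont}
The functions $\zeta_k$ and $\alpha_k$ are continuous at $t_0$.
\end{lemma}

\begin{proof}
Let $\rho>0$ be small and $J:=\partial\D\setminus B_\rho$. By (C), the compact set $h_{k;t_0}^{-1}(J)$ does not contain $\gamma_k(t)$ for $t$ close to $t_0$. As $h_{k;t}^{-1}\circ\varphi_t=h_{k;t_0}^{-1}$ on $J$, this means that $\zeta_k(t)\notin\varphi_t(J)$. But $\varphi_t$ maps the arc $J$ into $\partial\D$ and tends to the identity uniformly on it, so eventually $\varphi_t(J)\supset\partial\D\setminus B_{2\rho}$. Hence $\zeta_k(t)\to\zeta$.

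With $r$ as in part 1) of the previous proof, the curve $\varphi_t(\partial B_r)$ eventually winds once around $\zeta_k(t)$. Cauchy's formula and \eqref{commute} yield
\[
H_t'(\zeta_k(t))=\frac1{2\pi i}\oint_{\partial B_r}\frac{\psi_t(H(w))\,\varphi_t'(w)}{(\varphi_t(w)-\zeta_k(t))^2}\dd w
\ \longrightarrow\ \frac1{2\pi i}\oint_{\partial B_r}\frac{H(w)\dd w}{(w-\zeta)^2}=H'(\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
By Lemmas \ref{compact} and \ref{weights}, every sequence of times $t\neq t_0$ tending to $t_0$ has a subsequence along which
\[
Q_t-\sum_{k=1}^m\frac{\alpha_k(t_0)^2\,\delta_k(t)}{\eps(t)}\,\Phi_k\to0\quad\text{in }D .
\]
So this holds as $t\to t_0$. Evaluation at $0$ gives \eqref{exp2}. By \eqref{psi} we have $g_t(z)-g_{t_0}(z)=w\,\eps(t)Q_t(w)+O(\eps(t)^2)$, and \eqref{exp1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
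For $z\in\Delta_k(t_0)$ and $v:=h_{k;t_0}(z)$, \eqref{phi} gives
\[
h_{k;t}(z)-h_{k;t_0}(z)=\delta_k(t)\big(vS_{\zeta_k(t_0)}(v)+o(1)\big).
\]
If $z=z_0$, then $vS_{\zeta_k(t_0)}(v)\ne0$. So $\dot h_{k;t_0}(z_0)$ exists if and only if $\mu_k(t_0)$ does. In that case \eqref{LE} holds, and $\mu_k(t_0)\ge0$ because $c_k$ is increasing.

Statement (1) thus says that the positive numbers $q_k(t):=\alpha_k(t_0)^2\delta_k(t)/(t-t_0)$ converge as $t\to t_0$. By Theorem \ref{expansion}, with $w=g_{t_0}(z)$,
\begin{equation}\label{quot}
\frac{g_t(z)-g_{t_0}(z)}{t-t_0}=w\sum_{k=1}^mq_k(t)\Phi_k(w)+o\Big(\sum_{k=1}^mq_k(t)\Big).
\end{equation}
Hence (1) implies (2) and \eqref{KLE}, with $\lambda_k(t_0)=\alpha_k(t_0)^2\mu_k(t_0)$. The coefficients in \eqref{KLE} are unique, since the $\Phi_k$ have distinct poles and are therefore linearly independent.

Conversely, assume (2). Fix $w\in D\setminus\{0\}$, divide \eqref{quot} by $w$ and take real parts. Since all $\Re\Phi_k(w)$ are positive, the vector $(q_1(t),\dots,q_m(t))$ stays bounded as $t\to t_0$. By \eqref{quot}, each of its limit points is a vector of coefficients for which \eqref{KLE} holds. There is at most one such vector, so the $q_k(t)$ converge, which is (1).

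Finally, the continuity of $\alpha_k$ is Lemma \ref{cont}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Corollary \ref{cor} (branch point case)]
Let $t_0=0$ and let $\xi$ be the common starting point. Then $g_0=\mathrm{id}$, and the only possible limit in \eqref{limit} is $\Phi(\xi,\cdot\,;\Omega)$. Lemma \ref{compact}, applied to $\Omega$ and to $\D$, gives
\[
g_t(z)-z=\lmr(g_t)\big(z\,\Phi(\xi,z;\Omega)+o(1)\big),\qquad
h_t(z)-z=\lmr(h_t)\big(z\,S_\xi(z)+o(1)\big).
\]
So each family is differentiable at $0$ if and only if its logarithmic mapping radius is. The same lemma gives \eqref{phi} with $h_t$, $\lmr(h_t)$ and $\xi$ in place of $h_{k;t}$, $\delta_k(t)$ and $\zeta$. The proof of Lemma \ref{weights} applies with these replacements, where $F$ now consists only of $0$ and the holes. Here $H=\mathrm{id}$, so both residues equal $-2$. Hence $\lmr(h_t)/\lmr(g_t)\to1$ as $t\to0$, and all four conditions are equivalent.
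\end{proof}

\end{document}
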